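\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}

\title[Variational principles for compressed sensing]{On variational principles for compressed sensing of ergodic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the information-theoretic limits of compressed sensing with Gaussian matrices for every stationary ergodic source of finite variance. We begin by proving the replica-symmetric variational formula for the mutual information, with no mixing assumption. We then prove the corresponding formula for the least mean square error. Lastly we identify the critical measurement rates for recovery under vanishing noise, for bounded noise sensitivity, and for recovery without noise.
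\end{abstract}

\maketitle

\section{Introduction}

Compressed sensing asks how well a random vector in $\R^n$ can be reconstructed from $\delta n$ noisy random linear measurements. For independent coordinates, Tanaka \cite{Tan} and Guo and Verd\'u \cite{GV} predicted the answer by the replica method: the mutual information is the minimum of an explicit function of one variable, and the minimizer gives the least mean square error. This was proved by Reeves and Pfister \cite{RP} and by Barbier, Macris, Dia and Krzakala \cite{BMDK}; see also \cite{BKMMZ}. Later proofs cover signals generated from independent variables by random networks \cite{Gab,CX} and certain rotationally invariant random matrices \cite{XMZK}. These extensions use concentration of the free energy with respect to the signal, which comes from the special form of its law. For other dependent signals the formula was put forward on heuristic grounds, by Reeves \cite{Ree} for general laws and by Truong \cite{Tru} for Markov and hidden Markov sources.

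A parallel line of work concerns small noise. Wu and Verd\'u \cite{WV10,WV12} related the number of measurements to the information dimension of a memoryless source. For Gaussian matrices they found the threshold of bounded noise sensitivity when the law is a mixture of a discrete and an absolutely continuous one. For sources with memory, Jalali and Poor \cite{JP} and Rezagah, Jalali, Erkip and Poor \cite{RJEP} showed that rates above suitable upper dimensions suffice. Gutman and \'Spiewak \cite{GS} gave a lower bound for stationary sources, and showed that it is sharp for $\psi^*$-mixing sources with regular local dimensions. To our knowledge, both the replica formula and the thresholds were open for general ergodic sources.

We settle these problems for every stationary ergodic source of finite variance. The replica formula for the mutual information is Theorem \ref{thm:I}, and the formula for the error is Theorem \ref{thm:II}. The threshold for vanishing noise is the lower information dimension rate (Theorem \ref{thm:robust}). The threshold for bounded noise sensitivity is a dimension of Assouad type (Theorem \ref{thm:sensitivity}). The noiseless threshold is given by Brin-Katok local entropy (Theorem \ref{thm:noiseless}). Examples show that these three numbers need not agree, even for memoryless sources.

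Our approach has a parallel in Shi's work on metric mean dimension \cite{Shi}, whose separated set argument we use in Theorem \ref{thm:noiseless}. There a variational principle is proved at each fixed scale, and the scale tends to zero only at the end. Its key point is that, at a fixed scale, the entropy of an ergodic measure can be read either at a typical point, as in Brin-Katok \cite{BK}, or on any set of positive measure, as in Katok \cite{Kat} and Shapira \cite{Sha}. Here the noise sets the scale and the information density plays the role of local entropy. The freedom to pass to a subset replaces concentration with respect to the signal: we restrict the source to a set on which concentration holds by construction, and ergodicity shows that nothing has been lost. Two ingredients in the proof of Theorem \ref{thm:I} are borrowed. Adding one measurement at a time and showing that it is conditionally Gaussian is the method of \cite{RP}, with a second moment argument going back to \cite{DF}. Reading the outcome as a Hamilton-Jacobi equation follows Mourrat (see \cite{DM}) and is close to adaptive interpolation \cite{BM}.

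\section{Preliminaries}

\subsection{Sources and measurements}
A {\it source} is a real stationary ergodic process $X=(X_j)_{j\ge1}$ with $\E X_1^2<\infty$. Let $\mu_n$ be the law of $X^n=(X_1,\dots,X_n)$. On $\R^n$ we write $\|\cdot\|$ for the Euclidean norm and put
$$
|x|=\|x\|/\sqrt n,\qquad \langle x,y\rangle=x\cdot y/n,\qquad B(x,\epsilon)=\{y:|x-y|<\epsilon\}.
$$
Set $R=(1+\E X_1^2)^{1/2}$. By the ergodic theorem, the variables $|X^n|^2$ are uniformly integrable and $\P(|X^n|\le R)\to1$. Logarithms are natural, $H$ is Shannon entropy and $h$ is differential entropy. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

Fix a {\it rate} $\delta>0$ and a {\it noise level} $\sigma>0$, and put $m=\lfloor\delta n\rfloor$. Let $a_1,a_2,\dots$ have law $N(0,I_n/n)$ and let $W_1,W_2,\dots$ have law $N(0,1)$, all independent of each other and of the signal. Let $A$ be the matrix with rows $a_1,\dots,a_m$. The measurements and the least mean square error are
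$$
Y=AX^n+\sigma W\in\R^m,\qquad \EE_n(\delta,\sigma)=\E\big|X^n-\E[X^n\mid A,Y]\big|^2 .
$$

\subsection{The Gaussian channel}
Let $Z_1,Z_2,\dots$ be standard Gaussian variables, independent of each other and of the signal. We use two known theorems.

\begin{thm}[\cite{Bar}]\label{thm:barron}
Let $U$ be a source such that $U^n$ has a density $p_n$ for every $n$, and suppose that $\lim h(U^n)/n$ is finite. Then $-\frac1n\log p_n(U^n)$ converges almost surely to this limit.
\end{thm}

\begin{thm}[\cite{GSV}]\label{thm:gsv}
Let $\xi$ be a random vector in $\R^n$ with finite second moment. Then
$$
I(\xi;\sqrt s\,\xi+Z^n)=\frac n2\int_0^s\E\big|\xi-\E[\xi\mid\sqrt r\,\xi+Z^n]\big|^2\,dr,
$$
and the integrand is nonincreasing in $r$.
\end{thm}

For $s\ge0$ the process $(\sqrt s X_j+Z_j)_j$ is stationary and ergodic, so the limit
$$
i(s)=\lim_{n\to\infty}\frac1n I(X^n;\sqrt sX^n+Z^n)
$$
exists. By Theorem \ref{thm:gsv}, the function $i$ is nondecreasing, concave and Lipschitz, with $i(0)=0$. For $v>0$ and $\rho\ge0$ define
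$$
L(v)=\tfrac12\big(\sigma^2v-1-\log(\sigma^2v)\big),\qquad G(\rho)=\tfrac12\log(1+\rho/\sigma^2).
$$
The function $L$ is convex and nonnegative, and tends to infinity at $0$ and at $\infty$. Since $\log z\le z-1$,
\begin{equation}\label{eq:dual}
G(\rho)\le L(v)+v\rho/2,\quad\text{with equality for } v=1/(\sigma^2+\rho).
\end{equation}
The {\it replica potential} is
$$
F_\delta(s)=i(s)+\delta L(s/\delta),\qquad s>0.
$$
Let $s_-=s_-(\delta)$ and $s_+=s_+(\delta)$ be its smallest and largest minimizers. Both are at most $\delta/\sigma^2$, because $F_\delta$ is strictly increasing beyond that point. The replica prediction for sources with memory is the following question.

\vspace{5pt}
{\it Does $\frac1nI(X^n;Y\mid A)$ converge to $\min F_\delta$ for every source? Does $\EE_n(\delta,\sigma)$ converge to $\delta/s_+-\sigma^2$ whenever $s_-=s_+$?}
\vspace{5pt}

Sections \ref{sec:I} and \ref{sec:II} answer both parts affirmatively.

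\subsection{Information dimension}
Let $S(\epsilon)$ be the entropy rate of the process $(\lfloor X_j/\epsilon\rfloor)_j$. The {\it lower and upper information dimension rates} \cite{GK} are
$$
\underline d(X)=\liminf_{\epsilon\to0}\frac{S(\epsilon)}{\log\frac1\epsilon},\qquad
\overline d(X)=\limsup_{\epsilon\to0}\frac{S(\epsilon)}{\log\frac1\epsilon}.
$$
By analogy with Assouad dimension, let $d_A(X)$ be the infimum of those $\theta\ge0$ for which there is a constant $C$ with
$$
S(\epsilon')-S(\epsilon)\le\theta\log(\epsilon/\epsilon')+C\qquad(0<\epsilon'\le\epsilon\le1).
$$
The following standard comparison lets us replace $S$ by $i$.

\begin{lem}\label{lem:compare}
There is an absolute constant $C_0$ such that $|i(\epsilon^{-2})-S(\epsilon)|\le C_0$ for all $\epsilon>0$.
\end{lem}
\begin{proof}
Put $Q_j=\lfloor X_j/\epsilon\rfloor$ and $U_j=X_j/\epsilon+Z_j$. Then
$$
I(X^n;U^n)=H(Q^n)-H(Q^n\mid U^n)+I(X^n;U^n\mid Q^n).
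$$
The last term is at most $\frac n2\log2$, since $X_j/\epsilon-Q_j\in[0,1)$. Also $H(Q^n\mid U^n)\le nH(Q_1-\lfloor U_1\rfloor)$. The integer $Q_1-\lfloor U_1\rfloor$ has absolute value at most $|Z_1|+1$, so its entropy is bounded by an absolute constant.
\end{proof}

Thus $\underline d(X)=\liminf_{s\to\infty}2i(s)/\log s$, and $d_A(X)$ is the infimum of those $\theta\ge 0$ for which there is a constant $C$ with
\begin{equation}\label{eq:assouad}
i(s')-i(s)\le\tfrac\theta2\log(s'/s)+C\qquad(0<s\le s').
\end{equation}
Values $s<1$ may be included because $i$ is bounded on $[0,1]$. The integrand in Theorem \ref{thm:gsv} is at most $1/r$, so $\underline d\le\overline d\le d_A\le1$.

\subsection{Local entropy of an observation}
Let $\nu$ be a probability measure on $\R^n$ with finite second moment, and let $\xi$ have law $\nu$. Let $(\beta_s)$ be an independent standard Brownian motion in $\R^n$. For $t,s\ge0$ consider the observation
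$$
O_{t,s}=\big((a_j,\ a_j\cdot\xi+\sigma W_j)_{j\le tn},\ s\xi+\beta_s\big).
$$
Let $p_x$ be the density of its law given $\xi=x$ with respect to its law given $\xi=0$, and put $p_\nu=\int p_x\,d\nu(x)$. A direct computation gives $(p_x/p_\xi)(O_{t,s})=\exp(-\HH_{t,s}(\xi-x))$, where
$$
\HH_{t,s}(w)=\sum_{j\le tn}\Big(\frac{(a_j\cdot w)^2}{2\sigma^2}+\frac{W_j\,a_j\cdot w}{\sigma}\Big)+\frac s2\|w\|^2+\beta_s\cdot w .
$$
The {\it information density} is
$$
\iota^\nu_{t,s}=\log\frac{p_\xi}{p_\nu}(O_{t,s})=-\log\int e^{-\HH_{t,s}(\xi-x)}\,d\nu(x).
$$
It is a smoothed version of $-\log\nu(B(\xi,\epsilon))$, and its mean is $I(\xi;O_{t,s})$. We omit $\nu$ when it is clear. We often use the following case of Markov's inequality: if a random variable $O$ has density $p$, and $q$ is any probability density with respect to the same measure, then
\begin{equation}\label{eq:markov}
\P\big(q(O)\ge e^\lambda p(O)\big)\le e^{-\lambda}.
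\end{equation}
For integers $k\ge0$ put
\begin{gather*}
I(k,s)=I(\xi;O_{k/n,s}),\qquad D(k,s)=I(k+1,s)-I(k,s),\\
M(k,s)=\E\big|\xi-\E[\xi\mid O_{k/n,s}]\big|^2 .
\end{gather*}

\begin{lem}\label{lem:basic}
The following hold.
\begin{itemize}
\item[(a)] $I(k,s')-I(k,s)=\frac n2\int_s^{s'}M(k,r)\,dr$. Moreover $M(k,r)$ is nonincreasing in $r$ and at most $\E|\xi|^2$.
\item[(b)] $D(k,s)$ is nonincreasing in $k$, and $0\le D(k,s)\le G(M(k,s))$.
\item[(c)] If $t\le t'$ and $s\le s'$, then $\E|\iota_{t',s'}-\iota_{t,s}|\le\E(\iota_{t',s'}-\iota_{t,s})+2$.
\item[(d)] If $|\xi|^2$ is uniformly integrable along a sequence of measures $\nu_n$ on $\R^n$, then so is $\iota^{\nu_n}_{t,s}/n$, for fixed $t,s$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), apply Theorem \ref{thm:gsv} to the conditional law of $\xi$ given $O_{k/n,0}$.

For (b), write $O=O_{k/n,s}$, $a=a_{k+1}$ and $V=\xi-\E[\xi\mid O]$. Then
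\begin{equation}\label{eq:increment}
\begin{split}
D(k,s)&=h(a\cdot\xi+\sigma W_{k+1}\mid a,O)-h(\sigma W_1)\\
&=h(a\cdot V+\sigma W_{k+1}\mid a,O)-h(\sigma W_1).
\end{split}
\end{equation}
The first expression is nonincreasing in $k$, because the measurements are exchangeable and conditioning lowers entropy. The second is at most $G(M(k,s))$, because $a\cdot V+\sigma W_{k+1}$ has second moment $\sigma^2+M(k,s)$.

For (c), note that $\exp(\HH_{t,s}(w)-\HH_{t',s'}(w))$ has mean $1$ for each $w$, and is independent of $\xi$ and of $\HH_{t,s}$. Hence $\E\exp(\iota_{t,s}-\iota_{t',s'})=1$. So the negative part of $\iota_{t',s'}-\iota_{t,s}$ has mean at most $1$.

For (d), the same identity with $\iota_{0,0}=0$ gives $\P(\iota_{t,s}\le-\lambda)\le e^{-\lambda}$. Further $\iota_{t,s}=\HH_{t,s}(\xi)+\log(p_0/p_\nu)(O_{t,s})$, and the upper tail of the last term is controlled by \eqref{eq:markov}. Finally $\E[\HH_{t,s}(\xi)^2\mid\xi]\le Cn^2(1+|\xi|^2)^2$, so $\HH_{t,s}(\xi)/n$ is uniformly integrable.
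\end{proof}

Let $\nu_n$ be measures on $\R^n$, for $n$ in an infinite set, along which $|\xi|^2$ is uniformly integrable. We call $(\nu_n)$ {\it stable with limit $u$} if $\iota^{\nu_n}_{t,s}/n$ converges in probability to a constant $u(t,s)$ for all $t,s\ge0$. By (d), the convergence then holds in $L^1$. By (a)--(d), it is enough to check convergence for rational $t,s$. Moreover $u$ is Lipschitz, nondecreasing, and concave in $s$. Put
$$
\rho(t,s)=2\,\partial_s^+u(t,s).
$$
This function is nonincreasing and right continuous in $s$, with values in $[0,\sup_n\E|\xi|^2]$. By (a), $M(\lfloor tn\rfloor,s)$ lies between the difference quotients of $\frac2nI(\lfloor tn\rfloor,\cdot)$ on the two sides of $s$. Therefore
\begin{equation}\label{eq:M}
M(\lfloor tn\rfloor,s)\to\rho(t,s)\quad\text{if $u(t,\cdot)$ is differentiable at $s>0$.}
\end{equation}

\section{Variational principle I: mutual information}\label{sec:I}

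We first compute the limit of an arbitrary stable sequence. The starting point is that a ball of radius smaller than $\sqrt\rho$ carries almost none of the conditional law of the signal.

\begin{lem}\label{lem:ball}
Let $(\nu_n)$ be stable and fix $t,s\ge0$. For each $n$, let $c\in\R^n$ be a function of $O_{t,s}$ and of an independent random variable. Then for every $\epsilon>0$,
$$
\P\big(|\xi-c|^2\le\rho(t,s)-\epsilon\big)\to0 .
$$
\end{lem}
\begin{proof}
Choose $\eta>0$ with
\begin{equation}\label{eq:eta}
u(t,s+\eta)-u(t,s)>\tfrac\eta2\big(\rho(t,s)-\epsilon\big).
\end{equation}
Put $b=\beta_{s+\eta}-\beta_s$ and $\Delta=\eta\xi+b$. Let $\gamma_x$ be the density of $N(\eta x,\eta I_n)$, and let $\bar\gamma$ be the average of $\gamma_x$ over the conditional law of $\xi$ given $O_{t,s}$. Then $\bar\gamma$ is the conditional density of $\Delta$ given $(O_{t,s},c)$, and
\begin{equation}\label{eq:gamma}
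\iota_{t,s+\eta}-\iota_{t,s}=\log(\gamma_\xi/\bar\gamma)(\Delta).
\end{equation}
Apply \eqref{eq:markov} conditionally, with $q=\gamma_c$ and $\lambda=\sqrt n$. With high probability,
$$
\iota_{t,s+\eta}-\iota_{t,s}\le\log\frac{\gamma_\xi}{\gamma_c}(\Delta)+\sqrt n=\frac{\eta n}2|\xi-c|^2+b\cdot(\xi-c)+\sqrt n .
$$
Given $(\xi,c)$, the middle term is a centered Gaussian variable of variance $\eta n|\xi-c|^2$. This variance is $O(n)$ on the event in the statement. After division by $n$, the left side tends in probability to the left side of \eqref{eq:eta}. So the probability of that event tends to zero.
\end{proof}

\begin{lem}\label{lem:cavity}
Let $(\nu_n)$ be stable, and let $u(t,\cdot)$ be differentiable at $s>0$. Put $\rho=\rho(t,s)$. Then $|\xi-\E[\xi\mid O_{t,s}]|^2\to\rho$ in probability, and $D(\lfloor tn\rfloor,s)\to G(\rho)$.
\end{lem}
\begin{proof}
Write $O=O_{t,s}$, $\bar\xi=\E[\xi\mid O]$ and $V=\xi-\bar\xi$. Let $V'$ be a conditionally independent copy of $V$ given $O$. Lemma \ref{lem:ball} with $c=\bar\xi$ shows that $\E(\rho-|V|^2)_+\to0$, while $\E|V|^2\to\rho$ by \eqref{eq:M}. Hence $|V|^2\to\rho$ and $|V'|^2\to\rho$ in $L^1$.

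Now apply Lemma \ref{lem:ball} with $c=\bar\xi+\lambda V'$, for fixed real $\lambda$. It gives
$$
2\lambda\langle V,V'\rangle\le\lambda^2\rho+\epsilon
$$
with high probability, for each $\epsilon>0$. Taking $\lambda$ small and of either sign, we get $\langle V,V'\rangle\to0$ in probability.

Let $k=\lfloor tn\rfloor$ and $a=a_{k+1}$. Let $q_n$ be the conditional density of $a\cdot V+\sigma W_{k+1}$ given $(a,O)$, and let $\phi_r$ be the density of $N(0,r)$. Fix $y\in\R$. Then $\E q_n(y)=\E\phi_{\sigma^2+|V|^2}(y)$. Similarly, $\E q_n(y)^2$ is the mean of the value at $(y,y)$ of the centered Gaussian density with covariance
$$
\begin{pmatrix}\sigma^2+|V|^2&\langle V,V'\rangle\\ \langle V,V'\rangle&\sigma^2+|V'|^2\end{pmatrix}.
$$
These densities are uniformly bounded. So the two moments converge to $\phi_{\sigma^2+\rho}(y)$ and to its square, and $q_n(y)\to\phi_{\sigma^2+\rho}(y)$ in probability.

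We have $q_n\le\kappa:=(2\pi\sigma^2)^{-1/2}$, and $z\log(\kappa/z)$ is continuous and nonnegative on $[0,\kappa]$. Fatou's lemma therefore gives
$$
\liminf_{n}\ \E\int q_n\log\frac\kappa{q_n}\,dy\ge\int\phi_{\sigma^2+\rho}\log\frac\kappa{\phi_{\sigma^2+\rho}}\,dy .
$$
By \eqref{eq:increment}, this says that $\liminf D(k,s)\ge G(\rho)$. The opposite bound follows from Lemma \ref{lem:basic}(b) and \eqref{eq:M}.
\end{proof}

\begin{prop}\label{prop:hopf}
The limit of every stable sequence satisfies
$$
u(t,s)=\min_{v>0}\{u(0,s+tv)+tL(v)\}.
$$
\end{prop}
\begin{proof}
Suppose that $u(t,\cdot)$ is differentiable at $s>0$. By Lemma \ref{lem:cavity} and the monotonicity of $D$ in $k$,
\begin{align}
u(t+\tau,s)-u(t,s)&\le\tau G(\rho(t,s))&&(\tau\ge0),\label{eq:sub}\\
u(t,s)-u(t-\tau,s)&\ge\tau G(\rho(t,s))&&(0\le\tau\le t).\label{eq:super}
\end{align}
Such points $s$ are dense and $\rho(t,\cdot)$ is right continuous. Hence both inequalities hold for all $s\ge0$.

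Fix $v>0$. By \eqref{eq:sub} and \eqref{eq:dual}, the Lipschitz function $u$ satisfies $\partial_tu-v\,\partial_su\le L(v)$ almost everywhere. Integrate along lines of direction $(-1,v)$. This gives $u(t,s)\le u(0,s+tv)+tL(v)$ for almost every $(t,s)$, and then for all $(t,s)$ by continuity.

For the other inequality, put $P=\sup_n\E|\xi|^2$ and $\Lambda=[(\sigma^2+P)^{-1},\sigma^{-2}]$. Given $t>0$ and $s\ge0$, let $\rho=\rho(t,s)$ and $v=1/(\sigma^2+\rho)\in\Lambda$. By \eqref{eq:super}, the right continuity of $\rho(t,\cdot)$ and the equality case of \eqref{eq:dual}, we have as $\tau\downarrow0$
\begin{equation}\label{eq:step}
\begin{split}
u(t-\tau,s+\tau v)&\le u(t,s+\tau v)-\tau G(\rho(t,s+\tau v))\\
&=u(t,s)+\tau v\rho/2-\tau G(\rho)+o(\tau)\\
&=u(t,s)-\tau L(v)+o(\tau).
\end{split}
\end{equation}
Now fix $t_0>0$, $s_0\ge0$ and $\epsilon>0$. Consider the pairs $(\tau,v)\in[0,t_0]\times\Lambda$ with
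$$
u(t_0-\tau,s_0+\tau v)+\tau L(v)\le u(t_0,s_0)+\epsilon\tau .
$$
They form a compact set which contains the pairs with $\tau=0$. Take a pair with $\tau$ maximal, and suppose that $\tau<t_0$. Applying \eqref{eq:step} at $(t_0-\tau,s_0+\tau v)$, we find $v'\in\Lambda$ and $0<\tau'\le t_0-\tau$ such that
$$
u(t_0-\tau-\tau',s_0+\tau v+\tau'v')+\tau L(v)+\tau'L(v')\le u(t_0,s_0)+\epsilon(\tau+\tau').
$$
Since $L$ is convex, the pair $\big(\tau+\tau',\frac{\tau v+\tau'v'}{\tau+\tau'}\big)$ belongs to our set, a contradiction. Thus $\tau=t_0$, and we let $\epsilon\to0$.
\end{proof}

It remains to show that the marginals of a source are stable. The next lemma is our counterpart of the fact that Katok's entropy can be computed on any set of positive measure.

\begin{lem}\label{lem:restrict}
Let $\nu(E)\ge1/n$, and let $\xi$ have law $\nu'=\nu(\,\cdot\mid E)$. Then $|\iota^{\nu'}_{t,s}-\iota^\nu_{t,s}|\le\log n$ with probability at least $1-1/n$.
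\end{lem}
\begin{proof}
The difference equals $\log(p_\nu/p_{\nu'})(O_{t,s})$. It is at least $-\log n$, because $p_{\nu'}\le np_\nu$. The upper bound is \eqref{eq:markov}.
\end{proof}

\begin{lem}\label{lem:poincare}
Let $\nu$ be supported in $\{|x|\le R\}$. There is $C=C(t,s,\sigma,R)$ such that for every $x$ with $|x|\le R$,
$$
0\le\E[\iota^\nu_{t,s}\mid\xi=x]\le Cn,\qquad \operatorname{Var}(\iota^\nu_{t,s}\mid\xi=x)\le Cn .
$$
\end{lem}
\begin{proof}
The conditional mean is a relative entropy, so it is nonnegative. By Jensen's inequality it is at most $\int\E\HH_{t,s}(x-x')\,d\nu(x')\le2R^2(t/\sigma^2+s)n$.

Let $A$ and $W$ collect the first $\lfloor tn\rfloor$ rows and noise variables, and write $\beta_s=\sqrt sZ^n$. For $|w|\le2R$, the gradients of $\HH_{t,s}(w)$ with respect to the standard Gaussian variables $\sqrt nA$, $W$ and $Z^n$ are
$$
\frac{(Aw+\sigma W)w^{\top}}{\sigma^2\sqrt n},\qquad \frac{Aw}\sigma,\qquad \sqrt s\,w .
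$$
Their Euclidean norms are at most a constant times $\sqrt n(1+\|A\|_{\rm op})+\|W\|$. The gradient of $\iota^\nu_{t,s}$ is an average of such gradients. Since $\E\|A\|_{\rm op}^2$ is bounded in $n$, the Gaussian Poincar\'e inequality gives the bound on the variance.
\end{proof}

We can now prove the replica formula.

\begin{thm}\label{thm:I}
For every source $X$ and every $\sigma>0$, the sequence $(\mu_n)$ is stable with limit
$$
\Psi(t,s)=\min_{v>0}\{i(s+tv)+tL(v)\}.
$$
In particular, for every $\delta>0$,
$$
\lim_{n\to\infty}\frac1nI(X^n;Y\mid A)=\min_{s>0}\Big\{i(s)+\frac\delta2\Big(\frac{\sigma^2s}\delta-1-\log\frac{\sigma^2s}\delta\Big)\Big\}.
$$
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:barron} to $(\sqrt sX_j+Z_j)_j$ and the law of large numbers to $(Z_j^2)_j$. This shows that $\iota^{\mu_n}_{0,s}/n\to i(s)$ in probability. Let $\nu_n$ be $\mu_n$ conditioned on $\{|x|\le R\}$, an event whose probability tends to $1$. By Lemma \ref{lem:restrict}, also $\iota^{\nu_n}_{0,s}/n\to i(s)$ in probability when $\xi$ has law $\nu_n$.

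For $|x|\le R$, define a function $f_n(x)$ on the set of nonnegative rational pairs by
$$
f_n(x)(t,s)=\tfrac1n\E[\iota^{\nu_n}_{t,s}\mid\xi=x].
$$
By Lemma \ref{lem:poincare}, all the maps $f_n$ take values in one countable product $\KK$ of compact intervals. The same lemma shows that
\begin{equation}\label{eq:conc}
\sup_{|x|\le R}\P\Big(\big|\tfrac1n\iota^{\nu_n}_{t,s}-f_n(x)(t,s)\big|>\epsilon\ \Big|\ \xi=x\Big)\to0\qquad(\epsilon>0).
\end{equation}
Let $\Pi$ be the weak limit of the measures $(f_n)_*\nu_n$ along some subsequence, and let $g$ be a point in the support of $\Pi$. The first paragraph and \eqref{eq:conc} give $g(0,s)=i(s)$ for all rational $s$.

Let $N_1\supset N_2\supset\cdots$ be a basis of open neighborhoods of $g$ in $\KK$. Along the subsequence, $\liminf_n\nu_n(f_n^{-1}N_j)\ge\Pi(N_j)>0$ for each $j$. So we can choose $j(n)\to\infty$ such that $E_n=f_n^{-1}N_{j(n)}$ satisfies $\nu_n(E_n)\ge1/n$ for all large $n$ in the subsequence.

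Let $\xi$ have law $\nu_n'=\nu_n(\,\cdot\mid E_n)$. By \eqref{eq:conc}, we have $\iota^{\nu_n}_{t,s}/n\to g(t,s)$ in probability for rational $t,s$. By Lemma \ref{lem:restrict}, the same holds for $\iota^{\nu_n'}_{t,s}/n$. Hence $(\nu_n')$ is stable, its limit $u$ extends $g$, and $u(0,\cdot)=i$. Proposition \ref{prop:hopf} gives $u=\Psi$.

Thus every subsequential limit $\Pi$ is the point mass at the restriction of $\Psi$. By \eqref{eq:conc}, it follows that $\iota^{\nu_n}_{t,s}/n\to\Psi(t,s)$ in probability under $\nu_n$, for rational $t,s$. Lemma \ref{lem:restrict} transfers this to $\mu_n$, so $(\mu_n)$ is stable. The last assertion is the convergence of the means at $(t,s)=(\delta,0)$.
\end{proof}

\section{Variational principle II: mean square error}\label{sec:II}

In this section $\xi=X^n$ and $\rho=2\,\partial_s^+\Psi$.

\begin{lem}\label{lem:derivative}
For every $\delta>0$ we have $\rho(\delta,0)=\delta/s_+(\delta)-\sigma^2$.
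\end{lem}
\begin{proof}
We have $\Psi(\delta,r)=\min_{w>r}\{i(w)+\delta L((w-r)/\delta)\}$. Let $w_r$ be a minimizer. For $0<r<s_+$,
$$
L\Big(\frac{w_r-r}\delta\Big)-L\Big(\frac{w_r}\delta\Big)\le\frac{\Psi(\delta,r)-\Psi(\delta,0)}\delta\le L\Big(\frac{s_+-r}\delta\Big)-L\Big(\frac{s_+}\delta\Big).
$$
As $r\to0$, the points $w_r$ stay in a compact subset of $(0,\infty)$. Their limit points minimize $F_\delta$, and so are at most $s_+$. Divide by $r$ and use that $-2L'(w/\delta)=\delta/w-\sigma^2$ is decreasing in $w$.
\end{proof}

Lemma \ref{lem:ball} bounds the error from below. For the upper bound we cover the conditional law of the signal by few balls, as in the definition of Katok's entropy. A few further measurements then select one of the balls.

\begin{lem}\label{lem:cover}
Let $t,\epsilon,\alpha>0$. For large $n$ there are $N\le e^{\alpha n}$ vectors $c_1,\dots,c_N$, which are functions of $O_{t,0}$ and of an independent random variable, such that with high probability
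$$
\min_l|X^n-c_l|^2\le\rho(t,0)+\epsilon .
$$
\end{lem}
\begin{proof}
Choose a point of differentiability $\eta>0$ of $\Psi(t,\cdot)$ with $2\eta R^2<\alpha$. Use the notation $\Delta,\gamma_x,\bar\gamma$ from the proof of Lemma \ref{lem:ball}, with $s=0$. Put $c(z)=\E[X^n\mid O_{t,0},\Delta=z]$, and define the random set
$$
\Omega=\big\{z\in\R^n:\ |X^n-c(z)|^2\le\rho(t,0)+\epsilon,\ \ \gamma_{X^n}(z)\le e^{n\eta R^2}\bar\gamma(z)\big\}.
$$
It depends only on $X^n$ and $O_{t,0}$. By Lemma \ref{lem:cavity}, $|X^n-c(\Delta)|^2$ tends in probability to $\rho(t,\eta)\le\rho(t,0)$. By \eqref{eq:gamma}, $\frac1n\log(\gamma_{X^n}/\bar\gamma)(\Delta)$ tends in probability to $\Psi(t,\eta)-\Psi(t,0)\le\eta R^2/2$. Hence $\P(\Delta\in\Omega)\to1$. So with high probability $\int_\Omega\gamma_{X^n}\ge\frac12$, and then $\int_\Omega\bar\gamma\ge\frac12e^{-n\eta R^2}$.

Given $O_{t,0}$, draw $N=\lceil e^{2n\eta R^2}\rceil$ independent points $z_l$ with density $\bar\gamma$. With high probability one of them lies in $\Omega$. Take $c_l=c(z_l)$.
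\end{proof}

\begin{thm}\label{thm:II}
For every source and all $\delta,\sigma>0$,
$$
\frac\delta{s_+}-\sigma^2\le\liminf_{n\to\infty}\EE_n(\delta,\sigma)\le\limsup_{n\to\infty}\EE_n(\delta,\sigma)\le\frac\delta{s_-}-\sigma^2 .
$$
For every $\epsilon>0$, any sequence of estimators $\psi_n(A,Y)$ satisfies $|X^n-\psi_n|^2>\delta/s_+-\sigma^2-\epsilon$ with high probability. For fixed $\sigma$, we have $s_-=s_+$ for all but countably many $\delta$.
\end{thm}
\begin{proof}
The second assertion follows from Lemmas \ref{lem:ball} and \ref{lem:derivative}. It implies the lower bound in the first.

Fix $0<t<\delta$ and $0<\epsilon<1$. Take $c_1,\dots,c_N$ from Lemma \ref{lem:cover} with $\alpha<(\delta-t)\epsilon^2/8$. The $\ell=\lfloor\delta n\rfloor-\lfloor tn\rfloor$ measurements with $tn<j\le\delta n$ have not been used. Given $X^n$ and the vectors $c_l$, each sum
$$
T_l=\sum_{tn<j\le\delta n}(Y_j-a_j\cdot c_l)^2
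$$
has the law of $(\sigma^2+|X^n-c_l|^2)\chi^2_\ell$. Recall that $\P(|\chi^2_\ell/\ell-1|>\epsilon)\le2e^{-\ell\epsilon^2/8}$. By a union bound, with high probability the vector $c=c_l$ with the least $T_l$ satisfies
$$
\sigma^2+|X^n-c|^2\le\frac{1+\epsilon}{1-\epsilon}\big(\sigma^2+\rho(t,0)+\epsilon\big).
$$
Project $c$ onto $\{|x|\le R\}$. This does not increase the error when $|X^n|\le R$, and it makes the squared error uniformly integrable. A randomized estimator cannot improve on the conditional mean. Letting $\epsilon\to0$, we obtain
$$
\limsup_n\EE_n(\delta,\sigma)\le\rho(t,0)=t/s_+(t)-\sigma^2 .
$$
As $t\uparrow\delta$, the points $s_+(t)$ stay in a compact subset of $(0,\infty)$, and their limit points minimize $F_\delta$. This proves the upper bound.

Finally, up to a term independent of $s$,
\begin{equation}\label{eq:J}
F_\delta(s)=J(s)+\sigma^2s/2,\qquad\text{where } J(s)=i(s)-\tfrac\delta2\log s .
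\end{equation}
If $s$ minimizes $F_\delta$ and $s'$ minimizes $F_{\delta'}$, then adding the two minimality inequalities gives $(\delta'-\delta)\log(s'/s)\ge0$. So the open intervals $(s_-(\delta),s_+(\delta))$ are pairwise disjoint, and at most countably many are nonempty.
\end{proof}

\section{On information dimension and small noise}

We now let the scale tend to zero. Throughout, $J$ is the function in \eqref{eq:J}, which does not depend on $\sigma$.

\begin{thm}\label{thm:robust}
Let $X$ be a source. If $\delta>\underline d(X)$, then
$$
\lim_{\sigma\to0}\limsup_{n\to\infty}\EE_n(\delta,\sigma)=0 .
$$
If $0<\delta<\underline d(X)$, then $\inf_{\sigma>0}\liminf_{n\to\infty}\EE_n(\delta,\sigma)>0$.
\end{thm}
\begin{proof}
If $\delta>\underline d(X)$, then $\inf J=-\infty$, whereas $J$ is bounded below on each interval $(0,K]$. Hence the minimizers of $J(s)+\sigma^2s/2$ tend to infinity as $\sigma\to0$, and Theorem \ref{thm:II} gives the first claim.

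If $\delta<\underline d(X)$, then $J(s)\to\infty$ as $s\to\infty$. For $\sigma\le1$ we have $J(s_+)\le J(1)+\frac12$, so $s_+\le K$ for a constant $K$ independent of $\sigma$. Thus $\liminf_n\EE_n(\delta,\sigma)\ge\delta/(2K)$ for all small $\sigma$. Since $\EE_n$ is nondecreasing in $\sigma$, this holds for all $\sigma$.
\end{proof}

\begin{thm}\label{thm:sensitivity}
Let $X$ be a source. If $\delta>d_A(X)$, then
$$
\sup_{\sigma>0}\ \sigma^{-2}\limsup_{n\to\infty}\EE_n(\delta,\sigma)<\infty .
$$
If $0<\delta<d_A(X)$, then $\sup_{\sigma>0}\sigma^{-2}\liminf_{n\to\infty}\EE_n(\delta,\sigma)=\infty$.
\end{thm}
\begin{proof}
Suppose that \eqref{eq:assouad} holds with some $\theta<\delta$. Put $s'=\delta/\sigma^2\ge s_-$. The inequality $F_\delta(s_-)\le F_\delta(s')$ gives
$$
\frac\delta2\log\frac{s'}{s_-}\le i(s')-i(s_-)+\frac\delta2\le\frac\theta2\log\frac{s'}{s_-}+C+\frac\delta2 .
$$
So $s'/s_-$ is bounded independently of $\sigma$. By Theorem \ref{thm:II}, we have $\sigma^{-2}\limsup_n\EE_n\le s'/s_--1$, which proves the first claim.

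Conversely, suppose that $\liminf_n\EE_n(\delta,\sigma)\le(K-1)\sigma^2$ for all $\sigma$, where $K\ge1$. By Theorem \ref{thm:II}, we have $\delta/(K\sigma^2)\le s_+\le\delta/\sigma^2$. Given $0<s\le s'$, choose $\sigma^2=\delta/(Ks')$, so that $s'\le s_+\le Ks'$. The inequality $F_\delta(s_+)\le F_\delta(s)$ gives
$$
i(s')\le i(s_+)\le i(s)+\frac\delta2\log\frac{s_+}s+\frac{\sigma^2s}2\le i(s)+\frac\delta2\log\frac{s'}s+\frac\delta2(1+\log K).
$$
Hence $d_A(X)\le\delta$.
\end{proof}

\begin{ex}
Let $T$ be the set of integers in $\bigcup_{j\ge1}[2^j,2^j+j]$. Let the $X_j$ be independent copies of $\sum_{k\in T}b_k2^{-k}$, where the $b_k$ are independent fair bits. Then $S(2^{-k})=\sharp(T\cap[1,k])\log2$. The set $T$ has density zero and contains arbitrarily long intervals. Therefore $\overline d(X)=0$ and $d_A(X)=1$. At every positive rate the error vanishes with the noise, but the noise sensitivity is infinite at every rate below $1$.
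\end{ex}

\section{Discussion on noiseless measurements and Brin-Katok local entropy}

Call a rate $\delta$ {\it achievable without noise} if there are Borel maps $\psi_n$ such that $|X^n-\psi_n(A,AX^n)|\to0$ in probability. Such a decoder may use scales that depend on $n$, so all small scales have to be considered at once. For $\theta>0$ put
$$
\Gamma_{n,k}(\theta)=\Big\{x\in\R^n:\ -\frac1n\log\mu_n(B(x,2^{-k}))\le\theta\log2^k\Big\},
$$
and define
$$
d_{BK}(X)=\inf\Big\{\theta>0:\ \lim_{n\to\infty}\mu_n\Big(\bigcup_{k\ge K}\Gamma_{n,k}(\theta)\Big)=1\text{ for every }K\Big\}.
$$
The first half of the next proof uses the separated set argument by which Shi \cite[Section 5]{Shi} bounds Katok's entropy by Brin-Katok entropy. The second half is a version of the energy method for random projections, which is also behind the converse in \cite{GS}.

\begin{thm}\label{thm:noiseless}
Let $X$ be a source. Every rate $\delta>d_{BK}(X)$ is achievable without noise, and no rate $0<\delta<d_{BK}(X)$ is.
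\end{thm}
\begin{proof}
Let $d_{BK}(X)<\theta<\delta$ and fix $0<r<1$. Let $C_k$ be a maximal subset of $\Gamma_{n,k}(\theta)$ with mutual distances at least $2^{1-k}$. The balls $B(c,2^{-k})$ with $c\in C_k$ are disjoint, so $\sharp C_k\le2^{k\theta n}$. By maximality, every point of $\Gamma_{n,k}(\theta)$ is within $2^{1-k}$ of $C_k$.

Choose $K$ with $K(\delta-\theta)>\delta\log_2(7/r)$. The decoder outputs $c$ from the first pair $(k,c)$, in a fixed enumeration, such that
$$
k\ge K,\qquad c\in C_k,\qquad \|AX^n-Ac\|\le2^{2-k}\sqrt m .
$$
It outputs $0$ if there is no such pair. For fixed $w$, the variable $\|Aw\|^2$ has the law of $|w|^2\chi^2_m$. As $X^n\in\bigcup_{k\ge K}\Gamma_{n,k}(\theta)$ with high probability, such a pair exists with high probability. Recall that $\P(\chi^2_m\le\lambda^2m)\le(\sqrt e\,\lambda)^m$. So the probability that some such pair has $|X^n-c|>r$ is at most
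$$
\sum_{k\ge K}2^{k\theta n}\big(7\cdot2^{-k}/r\big)^m,
$$
which tends to zero by the choice of $K$. Letting $r$ decrease slowly with $n$, we see that $\delta$ is achievable.

Now let $\delta<\theta<d_{BK}(X)$. There are $K_0$ and $\kappa>0$ such that, along a subsequence, the sets
$$
E_n=\{|x|\le R\}\setminus\bigcup_{k\ge K_0}\Gamma_{n,k}(\theta)
$$
have $\mu_n(E_n)\ge\kappa$. Let $\xi$ have law $\nu=\mu_n(\,\cdot\mid E_n)$. Then
\begin{equation}\label{eq:frostman}
\nu(B(x,2^{-k}))\le\kappa^{-1}2^{-k\theta n}\qquad(x\in E_n,\ k\ge K_0).
\end{equation}
Suppose that $\delta$ is achievable, so that $|\xi-\psi_n(A,A\xi)|\to0$ in probability. By Lusin's theorem and the Tietze extension theorem, we may assume that each $\psi_n$ is continuous. Then there are $\sigma_n\in(0,1]$ such that $|\xi-\psi_n(A,Y)|\to0$ in probability, where now $Y=A\xi+\sigma_nW$. Let $\xi'$ be a conditionally independent copy of $\xi$ given $(A,Y)$. It follows that $|\xi-\xi'|\to0$ in probability.

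Let $\phi$ be the density of $\sigma_nW$, and let $p(y)=\int\phi(y-Ax)\,d\nu(x)$. For $K\ge K_0$ we have
$$
\P(|\xi-\xi'|<2^{-K})=\E\frac{Q}{p(Y)},\qquad Q=\int_{B(\xi,2^{-K})}\phi(Y-Ax)\,d\nu(x)\le p(Y).
$$
Averaging over $A$ and $W$ and using \eqref{eq:frostman}, we get
\begin{align*}
\E[Q\mid\xi]&=\int_{B(\xi,2^{-K})}\big(2\pi(2\sigma_n^2+|\xi-x|^2)\big)^{-m/2}d\nu(x)\\
&\le\kappa^{-1}\sum_{k\ge K}2^{(k+1)m-k\theta n}.
\end{align*}
Apply \eqref{eq:markov} given $A$, with $q$ the standard Gaussian density on $\R^m$ and $\lambda=m$. Since $\|Y\|^2\le2(R^2+1)m$ with high probability, we get $p(Y)\ge C^{-m}$ with high probability, where $C=\sqrt{2\pi}\,e^{R^2+2}$. Therefore, for large $n$ in the subsequence,
$$
\P(|\xi-\xi'|<2^{-K})\le o(1)+2\kappa^{-1}(2C)^m2^{-K(\theta n-m)} .
$$
The right side tends to zero if $K$ is large, a contradiction.
\end{proof}

A decoder can add noise to its own input. So Theorems \ref{thm:robust} and \ref{thm:noiseless} give
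$$
d_{BK}(X)\le\underline d(X)\le\overline d(X)\le d_A(X).
$$
The first inequality can be strict even for memoryless sources. Thus mixing alone does not make information dimension the noiseless threshold.

\begin{ex}
Put $N_0=0$, $N_j=j!$ and $p_j=1/\log(j+8)<\frac12$ for $j\ge1$. Define $X_1\in[0,1)$ by its binary digits. Independently for each $j$, the digits in the block $(N_{j-1},N_j]$ are all zero with probability $p_j$, and are independent fair bits otherwise. Let $X_1,X_2,\dots$ be independent copies. Conditioning on which blocks were set to zero, and using $p_j\to0$, we get $S(2^{-k})\ge(1-o(1))k\log2$. So $\underline d(X)=1$.

Fix $n$. Since $\sum_jp_j^n=\infty$, almost surely there are infinitely many $j$ for which block $j$ vanishes in all coordinates of $X^n$. For such $j$, consider the vectors whose coordinates have the same first $N_j$ digits as those of $X^n$. This gives
$$
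\mu_n\big(B(X^n,2^{-N_j})\big)\ge\big(p_j2^{-j-N_{j-1}}\big)^n .
$$
For every $\theta>0$, the right side exceeds $2^{-N_j\theta n}$ when $j$ is large. Hence $d_{BK}(X)=0$.
\end{ex}

The threshold theorems say nothing about the critical rates themselves, and our decoders know the law of the source and are not efficient. We leave two further questions.

\vspace{5pt}
{\bf Problem 1}: Can one sequence of estimators, chosen without knowledge of the source, attain the error $\delta/s_+-\sigma^2$ for every source with $s_-=s_+$?

{\bf Problem 2}: Is there an analogue of Theorem \ref{thm:I}, valid for every source, when $A$ is a rotationally invariant random matrix with a general limiting spectrum?

\begin{thebibliography}{BKMMZ19}

\bibitem[BKMMZ19]{BKMMZ} J. Barbier, F. Krzakala, N. Macris, L. Miolane and L. Zdeborov\'a. Optimal errors and phase transitions in high-dimensional generalized linear models. {\it Proc. Natl. Acad. Sci. USA} 116, 2019.

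\bibitem[BM19]{BM} J. Barbier and N. Macris. The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. {\it Probab. Theory Related Fields} 174, 2019.

\bibitem[BMDK20]{BMDK} J. Barbier, N. Macris, M. Dia and F. Krzakala. Mutual information and optimality of approximate message-passing in random linear estimation. {\it IEEE Trans. Inform. Theory} 66, 2020.

\bibitem[Bar85]{Bar} A. R. Barron. The strong ergodic theorem for densities: generalized Shannon-McMillan-Breiman theorem. {\it Ann. Probab.} 13, 1985.

\bibitem[BK83]{BK} M. Brin and A. Katok. On local entropy. In {\it Geometric Dynamics}, Lecture Notes in Math. 1007, Springer, 1983.

\bibitem[CX23]{CX} H.-B. Chen and J. Xia. Free energy of multi-layer generalized linear models. {\it Comm. Math. Phys.} 400, 2023.

\bibitem[DF84]{DF} P. Diaconis and D. Freedman. Asymptotics of graphical projection pursuit. {\it Ann. Statist.} 12, 1984.

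\bibitem[DM24]{DM} T. Dominguez and J.-C. Mourrat. {\it Statistical Mechanics of Mean-Field Disordered Systems: A Hamilton-Jacobi Approach}. EMS Press, 2024.

\bibitem[Gab18]{Gab} M. Gabri\'e, A. Manoel, C. Luneau, J. Barbier, N. Macris, F. Krzakala and L. Zdeborov\'a. Entropy and mutual information in models of deep neural networks. In {\it Advances in Neural Information Processing Systems} 31, 2018.

\bibitem[GK19]{GK} B. C. Geiger and T. Koch. On the information dimension of stochastic processes. {\it IEEE Trans. Inform. Theory} 65, 2019.

\bibitem[GSV05]{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. {\it IEEE Trans. Inform. Theory} 51, 2005.

\bibitem[GV05]{GV} D. Guo and S. Verd\'u. Randomly spread CDMA: asymptotics via statistical physics. {\it IEEE Trans. Inform. Theory} 51, 2005.

\bibitem[G\'S25]{GS} Y. Gutman and A. \'Spiewak. Optimal compressed sensing for mixing stochastic processes. Preprint, 2025.

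\bibitem[JP17]{JP} S. Jalali and H. V. Poor. Universal compressed sensing for almost lossless recovery. {\it IEEE Trans. Inform. Theory} 63, 2017.

\bibitem[Kat80]{Kat} A. Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\it Publ. Math. IH\'ES} 51, 1980.

\bibitem[Ree17]{Ree} G. Reeves. Additivity of information in multilayer networks via additive Gaussian noise transforms. In {\it Proc. 55th Allerton Conference}, 2017.

\bibitem[RP19]{RP} G. Reeves and H. D. Pfister. The replica-symmetric prediction for random linear estimation with Gaussian matrices is exact. {\it IEEE Trans. Inform. Theory} 65, 2019.

\bibitem[RJEP17]{RJEP} F. E. Rezagah, S. Jalali, E. Erkip and H. V. Poor. Compression-based compressed sensing. {\it IEEE Trans. Inform. Theory} 63, 2017.

\bibitem[Sha07]{Sha} U. Shapira. Measure theoretical entropy of covers. {\it Israel J. Math.} 158, 2007.

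\bibitem[Shi21]{Shi} R. Shi. On variational principles for metric mean dimension. arXiv preprint, 2021.

\bibitem[Tan02]{Tan} T. Tanaka. A statistical-mechanics approach to large-system analysis of CDMA multiuser detectors. {\it IEEE Trans. Inform. Theory} 48, 2002.

\bibitem[Tru23]{Tru} L. V. Truong. Replica analysis of the linear model with Markov or hidden Markov signal priors. {\it IEEE Trans. Inform. Theory} 69, 2023.

\bibitem[WV10]{WV10} Y. Wu and S. Verd\'u. R\'enyi information dimension: fundamental limits of almost lossless analog compression. {\it IEEE Trans. Inform. Theory} 56, 2010.

\bibitem[WV12]{WV12} Y. Wu and S. Verd\'u. Optimal phase transitions in compressed sensing. {\it IEEE Trans. Inform. Theory} 58, 2012.

\bibitem[XMZK25]{XMZK} Y. Xu, A. Maillard, L. Zdeborov\'a and F. Krzakala. Fundamental limits of matrix sensing: exact asymptotics, universality, and applications. Preprint, 2025.

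\end{thebibliography}

\end{document}
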